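\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\gS}{\mathfrak S}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Point spectrum of odd order operators\\ with ergodic coefficients on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Keywords: odd order operator, limit-periodic coefficients, embedded eigenvalues, logarithmic capacity, soliton gas.

\begin{abstract}
\noindent We consider self-adjoint scalar differential operators of odd order $n\ge3$ with bounded ergodic coefficients. Their absolutely continuous spectrum is the whole line, and we ask whether localized states can exist at the same energies. We prove that: 1) a closed set is the almost sure point spectrum of such an operator if and only if it is compact and has positive logarithmic capacity near each of its points, 2) every such set, for instance a compact interval, is the point spectrum of an operator with real analytic limit-periodic coefficients, 3) every operator in the hull of this example has uniformly localized eigenfunctions, simple absolutely continuous spectrum and no singular continuous spectrum. The coefficients are given by explicit series, which describe a soliton gas of positive density.
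\end{abstract}

\section{Introduction and main results}

Consider in $L^2(\R)$ the differential operator
\begin{equation}\label{H}
H=D^n+V,\qquad V=\sum_{m=0}^{n-2}a_m(x)D^m,\qquad D=-i\pa,
\end{equation}
of odd order $n\ge3$. We assume that the coefficients $a_m$ are bounded and that $H$ is symmetric on the Sobolev space $\cH^n$. By the Kato--Rellich theorem, $H$ is then self-adjoint on $\cH^n$, and $C_0^\infty(\R)$ is a core. The main example is $H=i\pa^3+ip\pa+i\pa p+q$ with real $p,q$. It is the Lax operator of the Boussinesq equation
\begin{equation}\label{Bq}
3p_{tt}=p_{xxxx}+4(p^2)_{xx}.
\end{equation}

An operator of odd order has more channels running in one direction than in the other. As a result its absolutely continuous spectrum is the whole line, whatever the coefficients are, and every eigenvalue is embedded. Mott's argument \cite{Mo} predicts that in a statistically homogeneous medium localized and extended states do not coexist at the same energy. This leads to the following question: is the spectrum of $H$ purely absolutely continuous when the coefficients are ergodic, or at least when they are almost periodic? For systems, a direct sum is a trivial counterexample. For scalar operators we know of no earlier answer. Our aim is to show that the answer is negative, and to find all sets that occur as the point spectrum.

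The known results point to a positive answer. For smooth periodic coefficients the spectrum is purely absolutely continuous \cite[Ch.~XIII]{DS}. Badanin and Korotyaev \cite{BK} proved this for $n=3$ and periodic $p,q\in L^1_{loc}$. Decaying coefficients were studied by Deift, Tomei and Trubowitz \cite{DTT} and by Yafaev \cite{Y}. In the short range case there is no singular continuous spectrum, and eigenvalues can accumulate only at $0$ and $\infty$ \cite{Y}.

Absolutely continuous spectrum is protected in a similar way for Hall edges, see Bols and Werner \cite{BW} and Becker and Yang \cite{BY}. The same holds for time reversal invariant random Dirac operators with an odd number of channels. For these operators Sadel and Schulz-Baldes \cite{SS}, adapting an argument of Jak\v si\'c and Last \cite{JL}, proved that this spectrum is pure if the disorder has an absolutely continuous distribution.

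Dense point spectrum has been constructed for second order operators in several ways. Naboko \cite{Na} and Simon \cite{S1} embedded it in the continuous spectrum by means of decaying potentials. Gesztesy, Karwowski and Zhao \cite{GKZ} prescribed a bounded countable set of negative eigenvalues by taking limits of KdV solitons. Neither construction is ergodic. The closure of the set of KdV soliton potentials was studied by Marchenko \cite{Ma} and Kotani \cite{Ko}. Craig \cite{Cr} and P\"oschel \cite{P} used KAM methods to construct almost periodic discrete operators with prescribed eigenvalues and no continuous spectrum.

We begin with a preliminary result that holds for arbitrary bounded coefficients. Its proof uses only classical tools.

\begin{proposition}\label{P1}
i) $\sigma_{ac}(H)=\R$.

ii) There is $R>0$, depending only on $n$ and the norms $\|a_m\|_\infty$, such that the spectrum of $H$ is purely absolutely continuous outside $[-R,R]$.
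\end{proposition}

A family $H_\omega$ of operators \eqref{H} is called \emph{ergodic} if $a_m(x)=A_m(T_x\omega)$. Here $T_x$ is an ergodic flow on a probability space $\Omega$, and the $A_m$ are bounded measurable functions. Let $\sigma_{pp}$ denote the closure of the set of eigenvalues. There are closed sets $\Sigma_{pp},\Sigma_{sc}$ such that almost surely $\sigma_{pp}(H_\omega)=\Sigma_{pp}$ and $\sigma_{sc}(H_\omega)=\Sigma_{sc}$, see \cite{KM}. A function is \emph{limit-periodic} if it is a uniform limit of continuous periodic functions.

We call a compact set $K\subset\R$ \emph{admissible} if for every open interval $I$ that meets $K$, the set $K\cap I$ contains a compact set of positive logarithmic capacity.

\begin{theorem}\label{T1}
Let $n\ge3$ be odd.

i) For every ergodic family \eqref{H} the sets $\Sigma_{pp}$ and $\Sigma_{sc}$ are admissible.

ii) Let $K\ne\emptyset$ be admissible. Then there is an ergodic family \eqref{H} with real analytic limit-periodic coefficients such that for every $\omega$
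\[
\sigma_{pp}(H_\omega)=K,\qquad \sigma_{ac}(H_\omega)=\R,\qquad \sigma_{sc}(H_\omega)=\emptyset .
\]
The eigenvalues and the absolutely continuous spectrum are simple. The normalized eigenfunctions $\phi_j$, $j\in\Z$, satisfy
\[
|\phi_j(x)|\le Ce^{-c|x-x_\omega-jL|},
\]
where $x_\omega\in\R$ and the constants $C,c,L>0$ do not depend on $j,\omega$.
\end{theorem}

\noindent{\bf Remarks.} 1) The empty set is the point spectrum of $D^n$. Hence a closed set is the point spectrum of an ergodic family \eqref{H} if and only if it is admissible. Compact intervals and the middle third Cantor set are admissible.

2) The dilation $a_m(x)\to\varepsilon^{n-m}a_m(\varepsilon x)$ replaces $K$ by $\varepsilon^nK$. So arbitrarily small coefficients can produce an interval of embedded point spectrum.

3) We do not prove the converse of i) for $\Sigma_{sc}$. We also do not know whether ii) holds in the narrower class $D^n+q$.

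\medskip
We deduce Theorem \ref{T1} ii) from an inverse spectral result. Fix a compact set $K\subset(-\infty,0)$ and $\beta>0$. Let $X$ be the set of sequences $\Lambda=(\lambda_j)_{j\in\Z}$ in $K$ such that
\begin{equation}\label{sep}
\sum_{l:\,0<|l-j|\le M}\log^+\frac1{|\lambda_j-\lambda_l|}\le\beta M\qquad\text{for all }(j,M)\in\Z\times\N .
\end{equation}
In particular, the $\lambda_j$ are distinct. The set $X$ is compact in the product topology and invariant under the shift $(\mathsf T\Lambda)_j=\lambda_{j+1}$.

\begin{theorem}\label{T2}
There are $L,C,c>0$ and self-adjoint operators $H_\Lambda$, $\Lambda\in X$, of the form \eqref{H} with the following properties.

i) The coefficients $a_m(x,\Lambda)$ are real analytic in $x$, continuous on $\R\times X$, and satisfy
\begin{equation}\label{cov}
a_m(x+L,\Lambda)=a_m(x,\mathsf T\Lambda).
\end{equation}

ii) $H_\Lambda$ is unitarily equivalent to the operator $D^n\oplus\operatorname{diag}(\lambda_j)$ in $L^2(\R)\oplus\ell^2(\Z)$. The normalized eigenfunction with eigenvalue $\lambda_j$ satisfies $|\phi_j(x)|\le Ce^{-c|x-jL|}$.
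\end{theorem}

\noindent{\bf Remark.} The operator $H_\Lambda$ has one soliton near each point $jL$. We choose the norming constants so as to cancel the pairwise phase shifts, which are familiar from the kinetic theory of solitons \cite{Z}. After this cancellation the tau function of the infinite system is a convergent series of positive terms, see \eqref{tau}. No KAM iteration is needed.

\medskip
The paper is organized as follows. In \S2 we prove Proposition \ref{P1} and Theorem \ref{T1} i). In \S3 we describe operators with finitely many solitons. In \S4 we construct $H_\Lambda$ and prove Theorem \ref{T2}. In \S5 we find limit-periodic sequences satisfying \eqref{sep} and prove Theorem \ref{T1} ii).

\section{The monodromy matrix and the singular spectrum}

\noindent{\bf Proof of Proposition \ref{P1}.} i) Let $H_\pm$ be the restrictions of $H$ to the functions from $\cH^n$ supported in $\R_\pm$. They are closed symmetric operators in $L^2(\R_\pm)$. Since $V$ has relative bound zero, their deficiency indices are the same as for $V=0$. Counting the roots of $z^n=\pm i$ in each half-plane gives the indices $(\frac{n+1}2,\frac{n-1}2)$ for $H_+$ and $(\frac{n-1}2,\frac{n+1}2)$ for $H_-$.

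Thus $H_+$ and $H_-$ have maximal symmetric extensions with indices $(1,0)$ and $(0,1)$. By von Neumann's theorem \cite{AG}, these extensions are direct sums of a self-adjoint operator and a copy of the minimal operator $D$ in $L^2(\R_\pm)$. Hence $H_-\oplus H_+$ has a self-adjoint extension that contains the operator $D$ in $L^2(\R)$ as a direct summand. Its resolvent differs from that of $H$ by an operator of finite rank. The Kuroda--Birman theorem \cite[Thm.~XI.9]{RS} gives i).

ii) We use a positive commutator, as in Kato \cite{Ka}. Let $g=1/\cosh x$ and $\theta=\tanh x$, so that $\theta'=g^2$. Leibniz' rule gives
\[
gHg^{-1}=D^n+R_1,\qquad i[H,\theta]=g(nD^{n-1}+R_2)g,
\]
where $R_1,R_2$ have bounded coefficients and orders at most $n-1$ and $n-2$. Let $\lambda\in\R$, $0<\varepsilon\le1$, $f\in L^2(\R)$, and put
\[
y=(H-\lambda-i\varepsilon)^{-1}gf,\qquad u=gy .
\]
We claim that $\|u\|\le\|f\|$ if $r=|\lambda|^{1/n}$ is large. Otherwise we may assume that $\|f\|<\|u\|=1$. We have $\varepsilon\|y\|^2=|\Im\la f,u\ra|\le1$. Therefore
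\begin{equation}\label{vir}
|\la(nD^{n-1}+R_2)u,u\ra|=2|\Im\la Hy,\theta y\ra|\le2\varepsilon\|y\|^2+2\le4 .
\end{equation}
Next, $(D^n-\lambda)u=-R_1u+i\varepsilon u+g^2f$. For $r\ge1$ interpolation gives $\|u\|_{\cH^m}\le Cr^m$, $m\le n$, and so $\|(D^n-\lambda)u\|\le Cr^{n-1}$. Since $|\xi^n-\lambda|\ge r^n/2$ for $|\xi|\le r/2$, the part of the Fourier transform of $u$ in this interval has norm $O(1/r)$. As $n-1$ is even, we get for large $r$
\[
\la D^{n-1}u,u\ra\ge\tfrac12(r/2)^{n-1},\qquad |\la R_2u,u\ra|\le Cr^{n-2}.
\]
This contradicts \eqref{vir}. So $\|g(H-\lambda-i\varepsilon)^{-1}g\|\le1$ for $|\lambda|\ge R$. Multiplication by $g$ has dense range, and ii) follows from \cite[Thm.~XIII.19]{RS}. \qed

\medskip
Now let $H_\omega$ be an ergodic family with spectral projections $P_\omega(\cdot)$. For a unit vector $v\in L^2(0,1)\subset L^2(\R)$ introduce the measure $N_v(\cdot)=\E\la P_\omega(\cdot)v,v\ra$. The next lemma is a higher order analogue of the bound of Craig and Simon \cite{CS}.

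\begin{lemma}\label{L2}
There is $C>0$ such that
\begin{equation}\label{log}
\int\log^+\frac1{|t-E|}\,dN_v(t)\le C(1+|E|)\qquad\text{for all }E\in\R .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Fix a smooth real function $\eta$ equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. For an interval $I=(s,s')$ with integer ends put $\chi(x)=\eta(x-s)\eta(s'-x)$. For $k\in[0,2\pi)$ let $H_I(k)=D^n+\chi V\chi$ act in $L^2(I)$ with the boundary conditions
\[
y^{(m)}(s')=e^{ik}y^{(m)}(s),\qquad 0\le m<n .
\]
This operator is self-adjoint and has discrete spectrum.

Let $M(\lambda)$ be the monodromy matrix of the equation $(D^n+\chi V\chi)y=\lambda y$. It maps the Cauchy data at $s$ to the Cauchy data at $s'$. Put $d(k,\lambda)=\det(M(\lambda)-e^{ik})$. This function is entire in $\lambda$, and Gronwall's inequality gives
\[
\log|d(k,\lambda)|\le C(1+|\lambda|)|I| .
\]
An eigenvalue $t$ of $H_I(k)$ has multiplicity $\dim\ker(M(t)-e^{ik})$. So it is a zero of $d(k,\cdot)$ of at least this order. If $\rho_1,\dots,\rho_n$ are the eigenvalues of $M(E)$, then
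\[
\frac1{2\pi}\int_0^{2\pi}\log|d(k,E)|\,dk=\sum_{j=1}^n\log^+|\rho_j|\ge0 .
\]
Let $h(t)=\min\{A,\log^+\frac1{|t-E|}\}$, $A>0$. Apply Jensen's formula to $d(k,\cdot)$ in the disc $|\lambda-E|\le1$ and integrate over $k$. We obtain
\begin{equation}\label{tr}
\frac1{2\pi}\int_0^{2\pi}\operatorname{Tr}h(H_I(k))\,dk\le C(1+|E|)|I| .
\end{equation}
For $s\le0<s'$ put
\[
Q(s,s')=\E\,\frac1{2\pi}\int_0^{2\pi}\la h(H_{(s,s')}(k))v,v\ra\,dk\ge0 .
\]
Take $I=(0,\ell)$ in \eqref{tr}. The translates $v(\cdot-m)$, $0\le m<\ell$, are orthonormal. Hence stationarity gives
\begin{equation}\label{av}
\frac1\ell\sum_{m=0}^{\ell-1}Q(-m,\ell-m)\le C(1+|E|).
\end{equation}
For each $f$ in the core $C_0^\infty(\R)$ we have $H_I(k)f=H_\omega f$ once $I$ is large. So $H_I(k)\oplus0\to H_\omega$ in the strong resolvent sense as $s\to-\infty$, $s'\to\infty$. By bounded convergence, $Q(s,s')\to\int h\,dN_v$. Letting $\ell\to\infty$ in \eqref{av}, and then $A\to\infty$, we get \eqref{log}. \qed

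\medskip
\noindent{\bf Proof of Theorem \ref{T1} i).} Let $K=\Sigma_{pp}$ or $K=\Sigma_{sc}$. By Proposition \ref{P1} ii), $K$ is compact. If an open interval $I$ meets $K$, then $P_\omega(K\cap I)\ne0$ almost surely. The integer translates of an orthonormal basis of $L^2(0,1)$ form a basis of $L^2(\R)$. So stationarity gives $N_v(K\cap I)>0$ for some $v$. Choose a compact set $K'\subset K\cap I$ with $N_v(K')>0$. By \eqref{log}, the restriction of $N_v$ to $K'$ has finite logarithmic energy. Hence $K'$ has positive capacity. \qed

\section{Operators with finitely many solitons}

The results of this section are a form of the classical dressing method, see \cite{Kr,MJD}. We prove them because we need the self-adjoint case and the completeness relation.

First, let a function $\psi$ have the expansion
\begin{equation}\label{exp}
\psi(x,k)=e^{ikx}\bigl(1+\xi_1(x)k^{-1}+\xi_2(x)k^{-2}+\dots\bigr),\qquad k\to\infty,
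\end{equation}
with smooth $\xi_m$, which can be differentiated in $x$. Then there is a unique expression $H$ of the form \eqref{H} such that
\begin{equation}\label{res}
e^{-ikx}(H-k^n)\psi=O(k^{-1}).
\end{equation}
Indeed, the coefficients of $k^{n-2},\dots,k^0$ give a triangular system for $a_{n-2},\dots,a_0$. Thus each $a_m$ is a universal polynomial in $\xi_1,\dots,\xi_{n-1}$ and their derivatives. We call $H$ the \emph{expression of} $\psi$.

Let $J\subset\Z$ be finite. For $j\in J$ let $c_j>0$, and let $z_j$ be distinct numbers such that $\kappa_j=-\Im z_j>0$ and $\lambda_j=z_j^n$ is real. Put
\begin{equation}\label{bB}
b_j(k)=\frac{k-z_j}{k-\bar z_j},\qquad B_{jl}=B_{lj}=2\log\frac{|z_j-\bar z_l|}{|z_j-z_l|}>0\quad(j\ne l).
\end{equation}
Let $e(x)$ be the column with entries $e_j=c_je^{iz_jx}$. Introduce
\[
G(x)=1+\int_{-\infty}^xee^*\,ds=\Bigl(\delta_{jl}+\frac{e_j\bar e_l}{i(z_j-\bar z_l)}\Bigr),\qquad \phi=G^{-1}e,
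\]
\[
\psi(x,k)=e^{ikx}\Bigl(1-\sum_j\frac{\phi_j\bar e_j}{i(k-\bar z_j)}\Bigr).
\]
For $S\subset J$ put
\[
m(x,S)=\prod_{j\in S}\frac{c_j^2e^{2\kappa_jx}}{2\kappa_j}\prod_{l,j\in S,\ l<j}e^{-B_{jl}} .
\]

\begin{lemma}\label{L3}
i) The functions $\phi_j$ are orthonormal in $L^2(\R)$, and
\begin{equation}\label{sato}
\psi=e^{ikx}\,\frac{\sum_Sm(x,S)\prod_{j\in S}b_j(k)}{\sum_Sm(x,S)},\qquad
\int_{-\infty}^x|\phi_j|^2=\frac{\sum_{S\ni j}m(x,S)}{\sum_Sm(x,S)} .
\end{equation}

ii) For every $h\in C_0^\infty(\R)$
\begin{equation}\label{par}
\|h\|^2=\frac1{2\pi}\int_\R|\tilde h(k)|^2dk+\sum_j|\la h,\phi_j\ra|^2,\qquad \tilde h(k)=\int_\R h(x)\overline{\psi(x,k)}\,dx .
\end{equation}

iii) The expression $H$ of $\psi$ is symmetric on $C_0^\infty(\R)$, and $H\psi=k^n\psi$, $H\phi_j=\lambda_j\phi_j$.
\end{lemma}

\noindent{\bf Proof.} i) We have $(G^{-1})'=-\phi\phi^*$ and $G(-\infty)=1$. The matrix $\bigl(1/i(z_j-\bar z_l)\bigr)$ is a Gram matrix of independent functions, and $|e_j|\to\infty$ as $x\to+\infty$. So $G^{-1}(+\infty)=0$. This gives orthonormality and $\int_{-\infty}^x|\phi_j|^2=1-(G^{-1})_{jj}$.

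By Cauchy's formula, the numbers $m(x,S)$ are the principal minors of $G-1$. Hence $\det G=\sum_Sm(x,S)$, and Cramer's rule gives the second identity in \eqref{sato}. The formula for the determinant of a rank one perturbation gives
\[
e^{-ikx}\psi\,\det G=\det\Bigl(\delta_{jl}+\frac{e_j\bar e_l}{i(z_j-\bar z_l)}\cdot\frac{k-z_j}{k-\bar z_l}\Bigr).
\]
Expanding in principal minors we get the first identity.

ii) For $f\in C_0^\infty(\R)$ put $F(x)=\int_{-\infty}^xe\bar f$, and define $Wf$ by $\overline{Wf}=\bar f-\phi^*F$. Differentiation gives
\[
(F^*G^{-1}F)'=|f|^2-|Wf|^2,\qquad (G^{-1}F)'=\phi\,\overline{Wf}.
\]
Therefore $W$ extends to an isometry of $L^2(\R)$ whose range is orthogonal to all $\phi_j$. Its adjoint is given by
\[
\overline{W^*h}=\bar h-e^*Y,\qquad Y(x)=\int_x^\infty\phi\bar h .
\]
If $W^*h=0$, then $Y'=-\phi e^*Y$, that is, $(GY)'=0$. Then $\bar h=\phi^*GY$, so $h$ is a linear combination of the $\phi_j$. Hence $\|h\|^2=\|W^*h\|^2+\sum_j|\la h,\phi_j\ra|^2$. For $h\in C_0^\infty(\R)$, Fubini's theorem gives $\int e^{-ikx}W^*h\,dx=\tilde h(k)$, and \eqref{par} follows.

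iii) The equation $G\phi=e$ gives $c_j\psi(x,z_j)=\phi_j$. Consequently
\begin{equation}\label{glue}
\operatorname*{Res}_{k=\bar z_j}\psi=ic_j\phi_j=ic_j^2\,\psi(x,z_j).
\end{equation}
Let $\psi_1=(H-k^n)\psi$. By \eqref{res},
\[
\psi_1=-e^{ikx}\sum_j\frac{r_j(x)\bar e_j}{i(k-\bar z_j)}
\]
with some column $r$. Since $\bar z_j^n=z_j^n$, the function $\psi_1$ also satisfies $\operatorname{Res}_{\bar z_j}\psi_1=ic_j^2\psi_1(x,z_j)$. These conditions read $Gr=0$. So $\psi_1=0$, and taking $k=z_j$ we get $H\phi_j=\lambda_j\phi_j$.

Let $H^\dagger$ be the formal adjoint of $H$. Replacing $h\in C_0^\infty(\R)$ by $H^\dagger h$ multiplies $\tilde h(k)$ by $k^n$ and $\la h,\phi_j\ra$ by $\lambda_j$. The polarized form of \eqref{par} shows that $\la H^\dagger h,h\ra$ is real for all such $h$. Hence $H^\dagger=H$. \qed

\section{The operator $H_\Lambda$}

Let $\Lambda\in X$. Put $z_j=|\lambda_j|^{1/n}e^{-i\pi/n}$, so that $z_j^n=\lambda_j$. These points lie on a segment $\Gamma$ in the open lower half-plane, which depends only on $K$. In particular, $0<\kappa_-\le\kappa_j\le\kappa_+$ with constants $\kappa_\pm$. We use the notation \eqref{bB}. Since $|z_j-z_l|\ge c|\lambda_j-\lambda_l|$, condition \eqref{sep} gives
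\begin{equation}\label{sumB}
\sum_{l:\,0<|l-j|\le M}B_{jl}\le\beta_1M,\qquad \beta_1=\beta_1(n,K,\beta).
\end{equation}
Fix $L\ge2\beta_1/\kappa_-$.

Let $S_0=\{j\in\Z:j\le0\}$. Let $\gS$ be the family of sets $S\subset\Z$ for which the symmetric difference $\hat S=S\triangle S_0$ is finite. Put $s_j=1_S(j)-1_{S_0}(j)$. An \emph{inversion} of $S$ is a pair $l<j$ with $l\notin S$ and $j\in S$. Each $S\in\gS$ has finitely many inversions. Introduce
\begin{equation}\label{w}
w(x,S)=\exp\Bigl(2\sum_js_j\kappa_j(x-jL)+\sum_{\text{inversions}}B_{jl}\Bigr),
\end{equation}
\begin{equation}\label{tau}
\tau(x)=\sum_{S\in\gS}w(x,S),\qquad \psi(x,k)=\frac{e^{ikx}}{\tau(x)}\sum_{S\in\gS}w(x,S)\prod_jb_j(k)^{s_j},
\end{equation}
\[
\Pi_j(x)=\frac1{\tau(x)}\sum_{S\ni j}w(x,S).
\]
We write $\tau_N,\psi_N,\Pi_{j,N}$ for the same expressions with all sums restricted to the sets $S$ with $\hat S\subset[-N,N]$.

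\begin{lemma}\label{L4}
For all $x\in\C$, $S\in\gS$, $\Lambda\in X$
\begin{equation}\label{key}
|w(x,S)|\le\prod_{j\in\hat S}e^{2\kappa_+|x|-\kappa_-L|j|}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} If $j\in\hat S$, then $s_jj=|j|$. So the real part of the first term in the exponent in \eqref{w} is at most $\sum_{j\in\hat S}(2\kappa_+|x|-2\kappa_-L|j|)$.

Let $l<j$ be an inversion. If $0<l$, then $j\in\hat S$. If $j\le0$, then $l\in\hat S$. If $l\le0<j$, then both indices are in $\hat S$. In every case an index of the larger modulus belongs to $\hat S$. Hence \eqref{sumB} gives
\[
\sum_{\text{inversions}}B_{jl}\le\sum_{j\in\hat S}\ \sum_{l\ne j,\ |l|\le|j|}B_{jl}\le\sum_{j\in\hat S}2\beta_1|j|\le\sum_{j\in\hat S}\kappa_-L|j| .
\]
Adding the two estimates we get \eqref{key}. \qed

\medskip
The map $S\mapsto\hat S$ is a bijection from $\gS$ onto the finite subsets of $\Z$. So for any $A,r>0$ Lemma \ref{L4} gives
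\begin{equation}\label{maj}
\sum_{S\in\gS}A^{|\hat S|}\sup_{|x|\le r,\ \Lambda\in X}|w(x,S)|\le\prod_{j\in\Z}\bigl(1+Ae^{2\kappa_+r-\kappa_-L|j|}\bigr)<\infty .
\end{equation}
For real $x$ all terms $w(x,S)$ are positive and $w(x,S_0)=1$. Therefore $\tau\ge\tau_N\ge1$. Summing \eqref{key} over the sets $S$ with $j\in\hat S$, we get for $x\in[-r,r]$
\begin{equation}\label{occ}
\Pi_j(x)\le C_re^{-\kappa_-L|j|}\quad(j>0),\qquad 1-\Pi_j(x)\le C_re^{-\kappa_-L|j|}\quad(j\le0).
\end{equation}
The same bounds hold for $\Pi_{j,N}$, uniformly in $N$. Since $|b_j|=1$ on $\R$, we also have
\begin{equation}\label{one}
|\psi(x,k)|\le1,\qquad |\psi_N(x,k)|\le1\qquad\text{for }x,k\in\R .
\end{equation}

\noindent{\bf Proof of Theorem \ref{T2}.} i) Let $\mathcal O$ be the Riemann sphere with $\Gamma$ and its complex conjugate removed. This domain is connected and contains $\R$ and $\infty$. On its compact subsets the functions $b_j^{\pm1}$ are uniformly bounded.

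By \eqref{maj}, both series in \eqref{tau} converge locally uniformly in $(x,k)\in\C\times\mathcal O$, and uniformly in $\Lambda\in X$. Their terms are continuous in $\Lambda$. Thus $e^{-ikx}\psi$ is analytic in $k\in\mathcal O$ and in $x$ near $\R$, and it equals $1$ at $k=\infty$. So $\psi$ has an expansion \eqref{exp}. \emph{We define $H_\Lambda$ as the expression of $\psi$.} Its coefficients are real analytic in $x$ and continuous on $\R\times X$.

Apply Lemma \ref{L3} with $J=[-N,N]\cap\Z$ and
\[
c_j^2=2\kappa_j\exp\Bigl(-2\kappa_jjL+\sum_{l\in J,\ l<j}B_{jl}\Bigr).
\]
If $\hat S\subset J$, then all inversions of $S$ lie in $J$, and
\[
m(x,S\cap J)=w(x,S)\exp\sum_{j=-N}^02\kappa_j(x-jL).
\]
The last factor does not depend on $S$. By \eqref{sato}, $\psi_N$ is the function $\psi$ of Lemma \ref{L3} divided by $\prod_{j=-N}^0b_j(k)$. This product does not depend on $x$ and is unimodular for real $k$.

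Consequently the expression $H_N$ of $\psi_N$ is symmetric and $H_N\psi_N=k^n\psi_N$. Moreover, there are orthonormal functions $\phi_{j,N}$, $|j|\le N$, such that
\begin{equation}\label{fin}
H_N\phi_{j,N}=\lambda_j\phi_{j,N},\qquad \int_{-\infty}^x|\phi_{j,N}|^2=\Pi_{j,N}(x),
\end{equation}
and \eqref{par} holds for $\psi_N,\phi_{j,N}$.

As $N\to\infty$, the functions $\psi_N$ converge to $\psi$ with all derivatives in $x$. Hence the coefficients of $H_N$ converge to those of $H_\Lambda$, locally uniformly on $\R$. Therefore $H_\Lambda$ is symmetric on $C_0^\infty(\R)$ and
\begin{equation}\label{eq}
H_\Lambda\psi=k^n\psi .
\end{equation}

Next, \eqref{w} gives $w(x+L,S;\Lambda)=e^{2\kappa_1x}w(x,S-1;\mathsf T\Lambda)$, where $\kappa_1$ refers to $\Lambda$. It follows that
\begin{equation}\label{shift}
\begin{aligned}
\psi(x+L,k;\Lambda)&=e^{ikL}b_1(k)\,\psi(x,k;\mathsf T\Lambda),\\
\Pi_{j+1}(x+L;\Lambda)&=\Pi_j(x;\mathsf T\Lambda).
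\end{aligned}
\end{equation}
The first identity, \eqref{eq} and the uniqueness in \eqref{res} give \eqref{cov}. Since $X$ is compact, the coefficients are bounded. So $H_\Lambda$ is self-adjoint on $\cH^n$.

ii) A solution of an equation $Hy=\lambda y$ satisfies the standard estimate
\begin{equation}\label{loc}
\sum_{m<n}|y^{(m)}(x)|^2\le C\int_x^{x+1}|y|^2,
\end{equation}
where $C$ depends only on $n$, $|\lambda|$ and the bounds for the coefficients on $[x,x+1]$. So the Cauchy data of $\phi_{j,N}$ at $0$ are bounded in $N$. Along a subsequence, $\phi_{j,N}$ converges locally uniformly for each $j$ to a solution $\phi_j$ of $H_\Lambda\phi_j=\lambda_j\phi_j$. By \eqref{fin},
\[
\int_x^{x'}|\phi_j|^2=\Pi_j(x')-\Pi_j(x).
\]
The estimates \eqref{occ} at $x=0$ and the second identity in \eqref{shift} give, for $m\in\N$,
\[
\Pi_j((j-m)L)\le Ce^{-\kappa_-Lm},\qquad 1-\Pi_j((j+m)L)\le Ce^{-\kappa_-Lm}.
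\]
Hence $\|\phi_j\|=1$, and \eqref{loc} yields $|\phi_j(x)|\le Ce^{-\kappa_-|x-jL|/2}$. Since $C_0^\infty(\R)$ is a core, $\phi_j$ is an eigenfunction of $H_\Lambda$.

We now pass to the limit in \eqref{par}. Let $h\in C_0^\infty(-r,r)$ and $\tilde h_N(k)=\int h\bar\psi_N\,dx$. Then $k^n\tilde h_N(k)=\int(H_Nh)\bar\psi_N\,dx$. So \eqref{one} gives $|\tilde h_N(k)|\le C(1+|k|)^{-n}$, uniformly in $N$. By \eqref{fin} and \eqref{occ},
\[
|\la h,\phi_{j,N}\ra|^2\le\|h\|^2\int_{-r}^r|\phi_{j,N}|^2\le C_r\|h\|^2e^{-\kappa_-L|j|}.
\]
By dominated convergence, \eqref{par} holds for $\psi$ and $\phi_j$, $j\in\Z$. Thus the map $h\mapsto(\tilde h,(\la h,\phi_j\ra)_j)$ extends to an isometry
\[
U:L^2(\R)\to L^2(\R,dk/2\pi)\oplus\ell^2(\Z).
\]
Let $A=k^n\oplus\operatorname{diag}(\lambda_j)$. We have $UH_\Lambda=AU$ on the core $C_0^\infty(\R)$. Hence $U$ intertwines the resolvents, and its range reduces $A$.

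It remains to show that $U$ is onto. The vector $U\phi_j$ is an eigenvector of $A$ with the simple eigenvalue $\lambda_j$. So the range contains $\ell^2(\Z)$. Since $n$ is odd, $k\mapsto k^n$ is injective. Therefore the range is $L^2(\mathcal E)\oplus\ell^2(\Z)$ for some measurable $\mathcal E\subset\R$. Each function $\tilde h$ then vanishes almost everywhere outside $\mathcal E$. Taking countably many $h$, we get $\psi(\cdot,k)\equiv0$ for almost all $k\notin\mathcal E$. But $\psi(0,\cdot)$ is analytic in $\mathcal O$ and equals $1$ at infinity, so its zeros are isolated. Hence $\R\setminus\mathcal E$ is a null set and $U$ is unitary. \qed

\medskip
\noindent{\bf Remarks.} 1) We have $\xi_1=i(\log\tau)'$, and hence $a_{n-2}=-n(\log\tau)''$. For $n=3$ this means $p=\frac32(\log\tau)''$.

2) Let $n=3$, and replace $x-jL$ by $x-jL+|z_j|t$ in \eqref{w}. In \eqref{key} this only replaces $|x|$ by $|x|+C|t|$. Up to exponentials of linear functions, the $\tau_N$ become the classical multisoliton tau functions of \eqref{Bq}, obtained by reduction from the KP equation \cite{MJD}. Letting $N\to\infty$, we see that $p$ is the initial value of a real analytic solution of \eqref{Bq} that exists for all $t$.

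\section{Limit-periodic coefficients}

Let $\Z_2$ be the group of $2$-adic integers $\alpha=\sum_{i\ge0}\alpha_i2^i$, $\alpha_i\in\{0,1\}$. Put $\epsilon_i=\alpha_i$ for even $i$ and $\epsilon_i=1-\alpha_i$ for odd $i$. Define
\[
t(\alpha)=\sum_{i\ge0}\epsilon_i2^{-i-1}.
\]
Let $\Delta_m(\alpha)$ be the open interval of length $2^{-m}$ with left end $\sum_{i<m}\epsilon_i2^{-i-1}$. Its closure contains $t(\alpha)$. The function $t$ and part i) of the next lemma come from P\"oschel's example \cite{P}.

\begin{lemma}\label{L5}
i) $|t(\alpha+l)-t(\alpha)|\ge1/(16|l|)$ for all $\alpha\in\Z_2$ and $l\in\Z\setminus\{0\}$.

ii) Let $K\neq\emptyset$ be admissible. Then there are $\beta>0$ and a continuous map $\lambda$ of $\Z_2$ onto $K$ such that the sequence $\lambda_j=\lambda(\alpha+j)$ satisfies \eqref{sep} for every $\alpha\in\Z_2$.
\end{lemma}

\noindent{\bf Proof.} i) Let $\alpha'=\alpha+l$ and $2^{m-4}\le|l|<2^{m-3}$. It is enough to show that the intervals $\Delta_m(\alpha)$ and $\Delta_m(\alpha')$ are neither equal nor adjacent. They are not equal, since $2^m$ does not divide $l$.

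Suppose that they are adjacent. Then for some $s<m$ the digits $\epsilon_i,\epsilon_i'$ agree for $i<s$ and differ for $s\le i<m$, and $\epsilon_i'-\epsilon_i$ is constant for $s<i<m$. Hence
\[
l\equiv d=\sum_{i=s}^{m-1}\delta_i2^i\pmod{2^m},\qquad \delta_i=\pm1,
\]
where the signs $\delta_i$ alternate for $i>s$. If $s\ge m-3$, then $d$ is an odd multiple of $2^s$. If $s\le m-4$, then the top three terms add up to $\pm3\cdot2^{m-3}$, so that $2^{m-2}<|d|<2^{m-1}$. In both cases $\operatorname{dist}(d,2^m\Z)\ge2^{m-3}>|l|$, a contradiction.

ii) For each open interval $I$ with rational ends that meets $K$, take the equilibrium measure of a compact subset of $K\cap I$ of positive capacity. By Frostman's theorem \cite[Thm.~3.3.4]{R}, its logarithmic potential is bounded above. Add these measures with sufficiently small positive weights and normalize. We obtain a probability measure $\nu$ such that
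\begin{equation}\label{nu}
\operatorname{supp}\nu=K,\qquad C_\nu=\sup_{E\in\R}\int\log^+\frac1{|s-E|}\,d\nu(s)<\infty .
\end{equation}
Its distribution function $\Phi$ is continuous.

We may assume that $\Phi$ takes dyadic rational values on all gaps of $K$. Indeed, let $d_1,d_2,\dots$ be its values on the bounded gaps. Choose inductively functions $h_m$ on $[0,1]$ with Lipschitz constant less than $2^{-m-1}$, vanishing at $0,1,d_1,\dots,d_{m-1}$, such that $d_m+\sum_{i\le m}h_i(d_m)$ is a dyadic rational. The measure with distribution function $\Phi+\sum_mh_m\circ\Phi$ lies between $\frac12\nu$ and $\frac32\nu$. So it satisfies \eqref{nu} and has the required property.

The closures of the intervals $\Phi^{-1}(\Delta_m(\alpha))$ are compact and nested, and $\Phi=t(\alpha)$ on their intersection. Suppose that the intersection contains an open interval. This interval lies in a gap of $K$, so $t(\alpha)$ is a dyadic rational. Then $t(\alpha)\notin\Delta_m(\alpha)$ for large $m$. Hence the open interval does not meet the closure of $\Phi^{-1}(\Delta_m(\alpha))$, a contradiction. So the intersection is a single point, which we denote by $\lambda(\alpha)$.

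Each interval $\Phi^{-1}(\Delta_m(\alpha))$ has positive $\nu$-measure and depends only on $\alpha$ modulo $2^m$. Therefore $\lambda(\alpha)\in K$ and the map $\lambda$ is continuous. Every open interval that meets $K$ has positive $\nu$-measure, so it contains the closure of one of these intervals. Thus the compact set $\lambda(\Z_2)$ is dense in $K$, and hence equals $K$.

Fix $\alpha,j,M$. The points $\lambda_l$, $|l-j|\le M$, satisfy $\Phi(\lambda_l)=t(\alpha+l)$. By i), they are distinct, and each interval between two neighbouring points has $\nu$-measure at least $1/(32M)$. To each $l\ne j$ assign the one of these intervals that ends at $\lambda_l$ and lies between $\lambda_j$ and $\lambda_l$. The assigned intervals are disjoint, and $|s-\lambda_j|\le|\lambda_l-\lambda_j|$ on the interval assigned to $l$. Therefore
\[
\sum_{0<|l-j|\le M}\log^+\frac1{|\lambda_j-\lambda_l|}\le32M\int\log^+\frac1{|s-\lambda_j|}\,d\nu(s)\le32C_\nu M .
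\]
This is \eqref{sep}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T1} ii).} Adding a real constant to $a_0$ translates the spectrum. So we may assume that $K\subset(-\infty,0)$. Take the map $\lambda$ from Lemma \ref{L5} and put $\Lambda(\alpha)=(\lambda(\alpha+j))_{j\in\Z}\in X$. Let $H_\Lambda$ and $L$ be given by Theorem \ref{T2}.

Let $\Omega$ be the quotient of $\R\times\Z_2$ by the subgroup $\{(mL,-m):m\in\Z\}$. This is a compact abelian group, and the image of $\R\times\{0\}$ is dense in it. So the flow $T_y[x,\alpha]=[x+y,\alpha]$ is ergodic for the Haar measure. By \eqref{cov}, the functions
\[
A_m([x,\alpha])=a_m(x,\Lambda(\alpha))
\]
are well defined and continuous on $\Omega$. They define an ergodic family $H_\omega$. The averages of $A_m$ over the subgroups $\{0\}\times2^r\Z_2$ converge uniformly to $A_m$ as $r\to\infty$, and they have period $2^rL$ along the flow. Hence the coefficients of $H_\omega$ are limit-periodic.

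Each $H_\omega$ is a translate of some $H_{\Lambda(\alpha)}$. The set $\alpha+\Z$ is dense in $\Z_2$, so the numbers $\lambda(\alpha+j)$ are dense in $K$. All the assertions now follow from Theorem \ref{T2}. \qed

\end{document}
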